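\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\proof}{\medskip\noindent{\bf Proof:}\ }
\newcommand{\proofof}[1]{\medskip\noindent{\bf Proof of #1:}\ }
\newcommand{\cq}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{\bf CONDITIONED BROWNIAN TREES WITH A FROZEN GENEALOGY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Brownian motion indexed by a fixed realization of the Continuum
Random Tree (CRT). Le Gall and Weill showed that the probability that this
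process stays above $-\ep$, once averaged over the tree, is equivalent to
$2\ep^4/21$. We prove that for almost every tree this probability is
$\ep^{\theta+o(1)}$, with a deterministic exponent $\theta>4$. We also prove a
dimension drop: given the tree, which has dimension $2$, the law of the
location of the minimum has a deterministic dimension $\delta\in[1,2[$. We
construct the process conditioned to stay positive on a fixed tree, and obtain
the corresponding Vervaat theorem. The exponents $\theta$ and $\delta$ are
universal among critical Galton-Watson trees with finite variance and bounded
symmetric displacements. In particular, the shape of such a tree with $n$
vertices suffices to locate the minimum of a branching random walk within a
set of $n^{\delta/2+o(1)}$ vertices, and no smaller power of $n$ will do.
\end{abstract}

\section{Introduction}

The subject of this work is the Brownian tree conditioned to stay positive,
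when its genealogy is not allowed to react to the conditioning. A Brownian
tree has two sources of randomness, the branching structure and the spatial
displacements. We separate their roles, and find that the exponents change
when the first one is frozen.

We begin with some notation. A normalized Brownian excursion $e$ codes a
compact rooted $\R$-tree $T_e$, the CRT. It is the quotient of $[0,1]$ for the
pseudo-distance $e(s)+e(s')-2\min_{[s,s']}e$, and the image of Lebesgue
measure is its mass measure. If $(T,d)$ is a rooted $\R$-tree, Brownian motion
indexed by $T$ is the centered Gaussian process $V$ which vanishes at the root
and satisfies $E[(V_u-V_v)^2]=d(u,v)$. We call its values {\em labels}. The
symbols $P,E$ always refer to the labels, the tree being fixed, and $\bP,\bE$
refer to the tree. We set
$$q_T(x)=P\Big(\min_T V\geq -x\Big).$$

Le Gall and Weill \cite{LW} proved that
\begin{equation}\label{annealed}
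\bE[q_{T_e}(\ep)]\sim \frac{2}{21}\,\ep^4\qquad\hbox{as }\ep\to0.
\end{equation}
They also proved that the pair $(T_e,V)$, conditioned on $\{\min V\geq-\ep\}$,
converges in law to the unconditioned pair re-rooted at the a.s.\ unique point
$a_*$ where $V$ is minimal. This limit is the conditioned Brownian tree. Our
first theorem shows that (\ref{annealed}) is produced by exceptional trees.

\begin{theorem}\label{exponent}
There exists a constant $\theta\in\,]4,\infty[$ such that, $\bP$ a.s.,
$$\lim_{\ep\downarrow0}\frac{\log q_{T_e}(\ep)}{\log\ep}=\theta .$$
\end{theorem}

The second theorem concerns the law $\mu_T$ of $a_*$ under $P$. The time at
which the minimum is reached is uniform on $[0,1]$ after averaging over $e$,
so one might expect $\mu_{T_e}$ to resemble the mass measure. It lives in fact
on a set of smaller dimension.

\begin{theorem}\label{dimension}
There exists a constant $\delta\in[1,2[$ such that, $\bP$ a.s., for
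$\mu_{T_e}$-almost every $a$,
$$\lim_{r\downarrow0}\frac{\log\mu_{T_e}(B(a,r))}{\log r}=\delta .$$
Consequently $\mu_{T_e}$ is singular with respect to the mass measure, and the
genealogical tree of the conditioned Brownian tree has a law which is singular
with respect to that of the rooted CRT.
\end{theorem}

Next we define the conditioning on a fixed tree. For $x>0$, let $Q^T_x$ be the
law on $C(T,\R)$ of $x+V$ conditioned to be nonnegative.

\begin{theorem}\label{vervaat}
{\rm (i)} Let $T$ be any compact rooted $\R$-tree on which $V$ is continuous.
Then $Q_x^T$ has a weak limit $Q_0^T$ as $x\downarrow0$. For all $x,x'\geq0$,
there is a coupling of $Q^T_x$ and $Q^T_{x'}$ under which the uniform distance
is at most $|x-x'|$.

{\rm (ii)} Conditionally on $T_e$ and $a_*$, the process $V-V_{a_*}$ has law
$Q_0^{T'}$, where $T'$ is the tree $T_e$ re-rooted at $a_*$.
\end{theorem}

Thus the conditioned Brownian tree of \cite{LW} can be sampled in two steps.
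One re-roots the CRT at a point chosen according to the singular measure
$\mu_{T_e}$, and one then conditions the labels on this fixed tree.

Our last theorem says that $\theta$ and $\delta$ are universal. Let $\nu$ be a
critical aperiodic offspring distribution with variance
$\Sigma^2\in\,]0,\infty[$, and let $T_n$ be a $\nu$-Galton-Watson tree
conditioned to have $n$ vertices. The root has label $0$, and the increments
of the labels along the edges are i.i.d., symmetric, bounded and not a.s.\
zero. We set $\pi_n(v)=P(V_v=\min V)$, and call $v$ a minimizer if
$V_v=\min V$.

\begin{theorem}\label{discrete}
Let $\gamma>0$. With probability tending to $1$ as $n\to\infty$,
$$n^{-\theta/4-\gamma}\leq q_{T_n}(0)\leq n^{-\theta/4+\gamma},$$
and every minimizer $v$ satisfies
$n^{-\delta/2-\gamma}\leq\pi_n(v)\leq n^{-\delta/2+\gamma}$.

Moreover, there is a set of at most $n^{\delta/2+\gamma}$ vertices, depending
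only on $T_n$, which contains all minimizers with probability tending to $1$.
Any set of at most $n^{\delta/2-\gamma}$ vertices depending only on $T_n$
contains a minimizer with probability tending to $0$.
\end{theorem}

An important special case is that of the well-labelled trees, which code
planar quadrangulations \cite{CS}. A uniform plane tree with $n$ edges has on
average $2\cdot3^n/(n+2)$ well-labellings. By Theorem \ref{discrete}, it
typically has only $3^nn^{-\theta/4+o(1)}$ of them, which is fewer by a power
of $n$.

Let us compare these results with earlier work. The results of \cite{LW}, and
the discrete limit theorem of Le Gall \cite{LG}, are averaged over the tree.
To our knowledge the questions above have not been treated for a fixed
critical tree. The hard wall problem on a regular tree \cite{FHL} belongs to a
different regime, in which the field is repelled far from the wall. The
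closest relative of Theorem \ref{exponent} is due to Mallein and Mi\l o\'s
\cite{MM}. They showed that Brownian motion above a frozen Brownian wall has a
larger persistence exponent than in the averaged model, and we share with them
the use of positive correlations and subadditivity. Theorems \ref{dimension}
and \ref{discrete} are analogous to the dimension drop that Curien and Le Gall
\cite{CL} found for harmonic measure on critical trees. Their proof relies on
a recursion for conductances, which we do not have here. We use instead sharp
moment estimates for a conditional probability, a strategy which comes from
Lawler's work on intersection exponents \cite{La}. The fact that such
estimates force the exponent to be differentiable is known for quasi-Bernoulli
measures \cite{He}.

Our central result is Theorem \ref{moments}. It introduces a concave and
continuously differentiable function $p$, which describes the moments of the
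probability of staying positive. We have $p(1)=4$, in agreement with
(\ref{annealed}), and
$$\theta=p'(0+),\qquad 2\delta=p'(1).$$
Both strict inequalities then amount to saying that $p$ is not linear on
$[0,1]$. We do not obtain the values of $\theta$ and $\delta$.

Section 2 recalls known facts and proves a chaining estimate. Section 3
contains the proofs of Theorems \ref{moments}, \ref{exponent} and
\ref{dimension}. Section 4, which is independent of Section 3, proves Theorem
\ref{vervaat}. Discrete trees are treated in Section 5.

\section{Preliminaries}

Several estimates will be proved simultaneously in a {\em continuous} and in a
{\em discrete} setting. In the first one, $\bn$ is the measure on trees
induced by the It\^o measure, normalized so that the height $H$ satisfies
$\bn(H>h)=1/(2h)$. In the second one, $\bn$ is the law of the unconditioned
$\nu$-Galton-Watson tree, and $|T|$ is the number of vertices of $T$. The
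height of a point $v$ is denoted by $|v|$. We let $K$ be a bound for the
discrete increments, and set $K=0$ in the continuous setting. The constants
$c,C>0$ may change from line to line.

We will often use the Harris inequality \cite{Ha}: increasing events of
independent variables are positively correlated. It applies under $P$ to
countable intersections of events $\{V_v-V_u\geq x\}$, where $u$ is an
ancestor of $v$.

\subsection{Spinal decompositions}

We define an infinite random tree $\T$. In the continuous setting, we graft on
the spine $[0,\infty[$ the atoms of a Poisson measure with intensity
$4\,dt\,\bn(dT)$. In the discrete setting the spine is $\Z_+$. Independently
at each of its vertices, with probability $(j+1)\nu(j+1)$, we attach $j$
independent trees of law $\bn$, each by an edge. The mean of $j$ is $\Sigma^2$.
We write $\T[s,t]$ for the segment $[s,t]$ of the spine together with the
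trees grafted on $[s,t[$.

Let $T^j$ be the subtrees of $T$ above level $h$, with roots $b_j$ at height
$h$. We write $T\setminus T^j$ for what remains when $T^j$ is removed but
$b_j$ is kept. In both settings, for $F\geq0$,
\begin{equation}\label{spinal}
\bn\Big(\sum_jF(T^j,T\setminus T^j)\Big)
=\int\bn(dT')\,\bE\big[F(T',\T[0,h])\big],
\end{equation}
where $b_j$ corresponds to the point $h$ of the spine. In the continuous
setting, we also have Bismut's formula
\begin{equation}\label{bismut}
\bn(\sigma F(T))=\int_0^\infty dh\;\bE[F(\T[0,h])],
\end{equation}
where $\sigma$ is the total mass. See \cite[Section 4]{DL1} and
\cite[Section 3]{ADJ}.

Let $N$ be the number of subtrees $T^j$ with height at least $r$. Then
\begin{equation}\label{counts}
\bn(N)\leq C/r,\qquad \bn(N^2)\leq C(1+h/r)/r.
\end{equation}
Indeed, in the continuous setting $N$ is conditionally Poisson with mean
$\ell_h/(2r)$, where the local time $\ell_h$ has $\bn(\ell_h)=1$ and
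$\bn(\ell_h^2)=4h$. In the discrete setting $N$ is conditionally binomial. The
size of generation $h$ has moments $1$ and $1+\Sigma^2h$, and
$\bn(H\geq r)\leq C/r$.

\subsection{Bessel processes and invariance principles}

In the continuous setting, Lemma 2.1 of \cite{LW} gives
\begin{equation}\label{hit}
\bn(1-q_T(x))=\frac{3}{2x^2}.
\end{equation}
Let $B$ be a linear Brownian motion, and let $R$ be a Bessel process whose
dimension is indicated by a superscript. For $x>0$, $\alpha>1$ and $F\geq0$,
Proposition 2.6 of \cite{LW} reads
\begin{equation}\label{bessel}
E_x\Big[\ind_{\{B>0\text{ on }[0,t]\}}\,
e^{-\frac{\alpha(\alpha-1)}{2}\int_0^tB_s^{-2}ds}F(B)\Big]
=x^\alpha E^{(2\alpha+1)}_x[R_t^{-\alpha}F(R)].
\end{equation}

In the discrete setting we have (see \cite{ADJ})
\begin{equation}\label{gw}
\bn(|T|=n)\sim\frac{n^{-3/2}}{\Sigma\sqrt{2\pi}},\qquad
\bP(H(T_n)\geq h)\leq Ce^{-ch^2/n}.
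\end{equation}
Let $\varsigma^2$ be the variance of the increments. Multiply the contour
function of $T_n$ by $\Sigma/(2\sqrt n)$, and the labels along the contour by
$(\Sigma/2)^{1/2}\varsigma^{-1}n^{-1/4}$. These two functions converge jointly
in law, for the uniform topology, to $e$ and the labels of $T_e$. This is due
to Janson and Marckert \cite{JM}, and to Marzouk \cite{Ma} under our
assumptions.

It follows that the {\em conditional law} of the rescaled labels given $T_n$
converges in distribution to the conditional law of $V$ given $e$. To see
this, use the Skorokhod theorem to make the contour functions converge a.s.
The conditional finite-dimensional marginals then converge by the central
limit theorem. Conditional tightness, in probability, follows from
unconditional tightness by the Markov inequality.

\subsection{A chaining estimate}

Formula (\ref{hit}) says nothing about trees for which $q_T(x)$ is very small.
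The next lemma controls them. We write $T^{\leq R}=\{v\in T:|v|\leq R\}$.

\begin{lemma}\label{chaining}
There is a constant $x_0$, equal to $0$ in the continuous setting, such that
for all $x>x_0$ and $R\in\,]0,\infty]$,
$$\bn\big(-\log q_{T^{\leq R}}(x)\big)\leq Cx^{-2}e^{-cx/\sqrt R},\qquad
\bn\big((\log q_T(x))^2\big)\leq Cx^{-2}.$$
\end{lemma}

\proof A {\em scale} is a number $r=2^j$, with $j\in\Z$ in the continuous
setting and $j\geq0$ in the discrete one. Let $r_0$ be the largest scale with
$20\sqrt{r_0}\leq x$. In the discrete setting, we take $x_0$ so large that
$\sqrt{r_0}\geq K$, and that a sum of $r\geq r_0$ increments exceeds
$20\sqrt r$ with probability at least $c$.

For $i\geq0$, a segment of type $(r,i)$ is an ancestral segment from height
$ir$ to height $(i+1)r$ whose top has a descendant at height $(i+2)r$. Let
$N(r,i)$ be the number of these segments. We call such a segment {\em good} if
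the increment of $V$ along it is at least
$$\begin{cases}20\sqrt r&\text{if $i=0$ and $r\geq r_0$,}\\
-\sqrt r\,(i+r_0/r)^{1/4}&\text{otherwise.}\end{cases}$$
By symmetry and the Gaussian or Hoeffding tail bound,
$$-\log P(\hbox{the segment is good})\leq C\exp\big(-c\sqrt i-c\sqrt{r_0/r}\big).$$

We claim that $V\geq-x$ on $T^{\leq R}$ if all segments with $r\leq R$ are
good. Let $v$ have height $h\in\,]0,R]$. In the discrete setting we may assume
that $h\geq2$. For $r\leq h$, let $v_r$ be the ancestor of $v$ at height
$r(\lfloor h/r\rfloor-1)$. Let $r_*$ be the scale with $2\leq h/r_*<4$, so that
$v_{2r_*}$ is the root. For $r\leq r_*$, the path from $v_{2r}$ to $v_r$
consists of one or two segments of types $(r,i)$ with $i\leq h/r$. The
negative thresholds of all these segments have a total absolute value of at
most
$$2(h+r_0)^{1/4}\sum_{r\leq r_*}r^{1/4}\leq19\sqrt{r_*\vee r_0}.$$
If $r_*\geq r_0$, the first segment contributes at least $20\sqrt{r_*}$. In
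the continuous setting $v_r\to v$ as $r\to0$, and in the discrete setting
$v_1$ is the parent of $v$. In all cases $V_v\geq-19\sqrt{r_0}-K\geq-x$, which
proves the claim.

The Harris inequality now gives
$$-\log q_{T^{\leq R}}(x)\leq
C\sum_{r\leq R}\sum_{i\geq0}N(r,i)\,e^{-c\sqrt i-c\sqrt{r_0/r}}.$$
By (\ref{counts}), the $\bn$-integral of the right-hand side is at most
$C\sum_{r\leq R}r^{-1}e^{-c\sqrt{r_0/r}}$, and its $L^2(\bn)$ norm is at most
$C\sum_rr^{-1/2}e^{-c\sqrt{r_0/r}}$. Both bounds follow. \cq

For integers $a<b$, with $a\geq0$ in the discrete setting, we define
$$\cE_{a,b}=\{V\geq0\hbox{ on }\T[4^a,4^b]\},\qquad Z_{a,b}=P(\cE_{a,b}).$$
Here $V$ vanishes at the origin of the spine. We put $Z_{a,b}=1$ if $a\geq b$.
The variable $Z_{a,b}$ depends only on the trees grafted on $[4^a,4^b[$, so
that disjoint intervals give independent variables. In the continuous setting,
its law depends only on $b-a$. By the Harris inequality,
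\begin{equation}\label{super}
Z_{a,b'}\geq Z_{a,b}\,Z_{b,b'}\qquad(a\leq b\leq b').
\end{equation}
From now on, in the discrete setting, $a$ is always larger than a suitable
constant $a_0$.

\begin{lemma}\label{ui}
The variables $Y_a=-\log_2Z_{a,a+1}$ are uniformly integrable.
\end{lemma}

\proof The labels of the spine stay above $2^a$ on $[4^a,4^{a+1}]$ with
probability at least $c$. Hence $Y_a\leq C-\sum\log_2q_T(2^a-K)$, where the
sum is over the trees grafted on $[4^a,4^{a+1}[$. In the continuous setting,
this has finite mean by Lemma \ref{chaining}, and the law of $Y_a$ does not
depend on $a$.

In the discrete setting, let $4^ag_a$ be the number of grafted trees. Up to a
factor $3$, $g_a$ is an average of i.i.d.\ integrable variables, so the family
$(g_a)$ is uniformly integrable. Given $g_a$, the sum has first moment at most
$Cg_a$ and second moment at most $C(g_a+g_a^2)$, by Lemma \ref{chaining}.
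Splitting according to whether $g_a$ exceeds a large constant gives the
result. \cq

\section{Moments and exponents}

In the continuous setting, we put $z_k(L)=\bE[Z_{0,L}^k]$ and
$X_L=-\log_2Z_{0,L}$. By (\ref{super}) and Lemma \ref{ui}, the limit
$$\theta=\lim_{L\to\infty}\frac1L\,\bE[X_L]$$
exists and is finite. Theorems \ref{exponent} and \ref{dimension} will be
deduced from the following statement.

\begin{theorem}\label{moments}
There exists a concave and continuously differentiable function $p$ on
$]0,\infty[$ such that, for all $k>0$ and $L\geq1$,
\begin{equation}\label{uptoconst}
C_k^{-1}\,2^{-p(k)L}\leq z_k(L)\leq2^{-p(k)L},
\end{equation}
with $C_k$ locally bounded in $k$. We have $p(k)/k\to\theta$ as
$k\downarrow0$, and
$$p(1)=4,\qquad p(1/2)>2,\qquad p(2)\geq6.$$
\end{theorem}

We set $\delta=p'(1)/2$. Concavity then gives
$$\theta\geq2p(1/2)>4,\qquad 2\leq p(2)-p(1)\leq2\delta\leq2(p(1)-p(1/2))<4.$$

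The main step is a converse to (\ref{super}). The difficulty is that
conditioning on $\cE_{a,b}$ may push the label of $4^b$ far above $2^b$, which
helps at later scales. We keep track of this effect with a polynomial weight.
Lemmas \ref{operator} and \ref{comparison} hold in both settings.

Let $m\geq2$ and $\varphi(y)=1+|y|^m$. Write $P_{a,y}$ for the law of the
labels beyond the point $4^a$ of the spine, when $V_{4^a}=2^ay$. We define
$$\rho_{a,b}=\sup_{y\geq0}\frac{1}{\varphi(y)}\,
E_{a,y}\big[\ind_{\cE_{a,b}}\,\varphi(2^{-b}V_{4^b})\big].$$
Like $Z_{a,b}$, this depends only on the trees grafted on $[4^a,4^b[$. The
Markov property along the spine gives
\begin{equation}\label{sub}
\rho_{a,b'}\leq\rho_{a,b}\,\rho_{b,b'},\qquad
Z_{a,b}\leq C\rho_{a,b},\qquad\rho_{a,b}\leq C.
\end{equation}
Here and in the next lemma, $C$ and $a_0$ may depend on $m$.

\begin{lemma}\label{operator}
For all $a<b$,
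$$\rho_{a,b}\leq C\sum_{i,j\geq0}2^{-m(i+j)/2}\,Z_{a+i,b-j}.$$
\end{lemma}

\proof Set $A_{a,b}=\sup_{y\geq0}P_{a,y}(\cE_{a,b})/\varphi(y)$, and
$A_{a,b}=1$ if $a\geq b$. If $i\geq1$ and $2^i\leq y<2^{i+1}$, we forget the
constraints before the point $4^{a+i}$ and get
$$P_{a,y}(\cE_{a,b})\leq
A_{a+i,b}\,E_{a,y}[\varphi(2^{-a-i}V_{4^{a+i}})]\leq C'A_{a+i,b},$$
where $C'$ depends only on $m$ and the law of the increments. Choose
$i_0\geq1$ with $C'\leq2^{mi_0/2}$. Since $\varphi(y)\geq2^{mi}$, the ratio
defining $A_{a,b}$ is at most $2^{-mi/2}A_{a+i,b}$ whenever $i\geq i_0$. For
$y\leq2^{i_0}$, monotonicity in $y$ gives
$$Z_{a,b}\geq P(V_{4^a}\geq2^{a+i_0})\,P_{a,y}(\cE_{a,b})
\geq c\,P_{a,y}(\cE_{a,b}).$$
Thus $A_{a,b}\leq\max(CZ_{a,b},\ \sup_{i\geq1}2^{-mi/2}A_{a+i,b})$, with
$C\geq1$. By downward induction on $a$,
\begin{equation}\label{Abound}
A_{a,b}\leq C\sup_{i\geq0}2^{-mi/2}Z_{a+i,b}.
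\end{equation}

We now deal with the weight at the other end. Let $L=b-a$ and
$\Delta_j=2^{j-b}(V_{4^{b-j+1}}-V_{4^{b-j}})$. Under $P_{a,y}$ we have
$2^{-b}V_{4^b}=2^{-L}y+\sum_{j=1}^L2^{-j}\Delta_j$, and therefore
$$\varphi(2^{-b}V_{4^b})\leq
C\Big(1+2^{-mL}y^m+\sum_{j=1}^L2^{-mj/2}|\Delta_j|^m\Big).$$
The variable $\Delta_j$ has a bounded $m$-th moment, and it is independent of
the event $\cE_{a,b-j}\supset\cE_{a,b}$ (we read $\cE_{a,a}$ as the sure
event). Hence $\rho_{a,b}\leq C\sum_{j=0}^L2^{-mj/2}A_{a,b-j}$, and we
conclude with (\ref{Abound}). \cq

\begin{lemma}\label{comparison}
{\rm(i)} For every $m\geq2$,
$$-\log_2\rho_{a,b}\geq-\log_2Z_{a,b}-C-\sum_{l=a}^{b-1}(Y_l-m/4)^+.$$
{\rm(ii)} Let $\kappa=\sup_a\bE[Y_a]$ and $m=2\kappa+2$. For every $k>0$,
$$\bE[\rho_{a,b}^k]\leq C_k\,\bE[Z_{a,b}^k],$$
where $C_k$ does not depend on $a,b$ and is locally bounded in $k$.
\end{lemma}

\proof Let $I$ be the set consisting of the first $i$ and the last $j$
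integers of $[a,b[$. By (\ref{super}),
$$Z_{a,b}\geq Z_{a+i,b-j}\prod_{l\in I}2^{-Y_l}.$$
Since $\#I\leq i+j$, we get
$2^{-m(i+j)/4}Z_{a+i,b-j}\leq Z_{a,b}\prod_{l=a}^{b-1}2^{(Y_l-m/4)^+}$. Then
(i) follows from Lemma \ref{operator}. By independence and Jensen's
inequality, the same display gives
$\bE[Z_{a+i,b-j}^k]\leq2^{\kappa k(i+j)}\bE[Z_{a,b}^k]$. We insert this in
Lemma \ref{operator}, using the subadditivity of $x^k$ if $k\leq1$ and
Minkowski's inequality if $k\geq1$. This proves (ii). \cq

Unless otherwise stated, $m=2\kappa+2$ from now on.

\proofof{Theorem \ref{moments}}
{\em Step 1: The bounds (\ref{uptoconst}).} By (\ref{super}), $z_k$ is
supermultiplicative. So $p(k)=-\lim L^{-1}\log_2z_k(L)$ exists, and the upper
bound in (\ref{uptoconst}) holds. The function $p$ is concave, and
$0\leq p(k)\leq\theta k$ by Jensen's inequality. By (\ref{sub}),
$z_k(NL)\leq C^k\,\bE[\rho_{0,L}^k]^N$. Letting $N\to\infty$, we obtain, for
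every value of $m$,
\begin{equation}\label{rhok}
2^{-p(k)L}\leq\bE[\rho^k_{0,L}].
\end{equation}
The lower bound in (\ref{uptoconst}) now follows from Lemma
\ref{comparison}(ii).

Take logarithms in (\ref{rhok}), divide by $k$ and let $k\downarrow0$. With
Lemma \ref{comparison}(i), this gives
$$L\lim_{k\downarrow0}\frac{p(k)}k\geq\bE[-\log_2\rho_{0,L}]
\geq\bE[X_L]-C-L\,\bE[(Y_0-m/4)^+].$$
We let $L\to\infty$ and then $m\to\infty$, and find that $p(k)/k\to\theta$.

{\em Step 2: Differentiability.} Fix $k>0$, and let $\beta_+\leq\beta_-$ be
the right and left derivatives of $p$ at $k$. Let $\bP_L$ have density
$Z_{0,L}^k/z_k(L)$ with respect to $\bP$. For $u\in\R$ and $L$ large,
(\ref{uptoconst}) shows that
$$\bE_L[2^{-uX_L/L}]=\frac{z_{k+u/L}(L)}{z_k(L)}
\in[c,C]\cdot2^{-L(p(k+u/L)-p(k))},$$
where $c$ and $C$ depend only on $k$. So the laws of $X_L/L$ under $\bP_L$ are
tight, and every subsequential limit $\lambda$ satisfies
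$$c\leq\int2^{-u(x-\beta_\pm)}\lambda(dx)\leq C\qquad\hbox{for }\pm u>0.$$
Letting $u\to\pm\infty$, we get $\lambda(\{\beta_\pm\})\geq c$. Thus, for
every $\eta>0$,
\begin{equation}\label{atoms}
\liminf_{L\to\infty}\bP_L(|X_L/L-\beta_\pm|<\eta)\geq c.
\end{equation}

Let $t\in\,]0,1[$ and $L'=\lfloor tL\rfloor$. Let $\bP'$ have density
proportional to $(Z_{0,L'}Z_{L',L})^k$, and set
$D=Z_{0,L}/(Z_{0,L'}Z_{L',L})\geq1$. By (\ref{uptoconst}), we have
$d\bP_L/d\bP'\geq c'D^k$, with $c'$ depending only on $k$. Therefore
$\bP_L\geq c'\bP'$ and $\bE'[D^k]\leq1/c'$. In particular $L^{-1}\log D\to0$
in $\bP'$-probability. Under $\bP'$, the variables $Z_{0,L'}$ and $Z_{L',L}$
are independent, and (\ref{atoms}) applies to each of them. We use $\beta_+$
for the first one and $\beta_-$ for the second one, and obtain
$$\liminf_{L\to\infty}
\bP_L\big(|X_L/L-t\beta_+-(1-t)\beta_-|<2\eta\big)\geq c'c^2.$$
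So $\lambda$ has an atom of mass at least $c'c^2$ at every point between
$\beta_+$ and $\beta_-$. This forces $\beta_+=\beta_-$. Finally, a
differentiable concave function is continuously differentiable.

{\em Step 3: The first two moments.} Let $B$ be the process of labels along
the spine. By (\ref{hit}) and the exponential formula for Poisson measures,
$$z_1(L)=E\Big[\ind_{\{B>0\text{ on }[1,4^L]\}}
\exp\Big(-6\int_1^{4^L}\frac{dt}{B_t^2}\Big)\Big].$$
Let $R$ be a nine-dimensional Bessel process started at $0$, and set
$U_s=2^{-s}R_{4^s}$. The process $U$ is stationary and ergodic, being the norm
of an Ornstein-Uhlenbeck process. The density of $R_1$ is proportional to
$x^8e^{-x^2/2}$. So (\ref{bessel}) with $\alpha=4$, applied from time $1$,
gives
\begin{equation}\label{nine}
z_1(L)=c\,2^{-4L}E[(U_0U_L)^{-4}].
\end{equation}
Since $E[U_0^{-\alpha}]<\infty$ for $\alpha<9$, the variables $(U_0U_L)^{-4}$
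are bounded in $L^{17/16}$. Their means are bounded below by Jensen's
inequality. Hence $p(1)=4$.

For the second moment we use two independent copies of the labels. By
(\ref{hit}),
$$4\,\bn(1-q_T(x)q_T(y))\geq2\,\bn(1-q_T(x))+2\,\bn(1-q_T(y))
=\frac3{x^2}+\frac3{y^2}.$$
The resulting upper bound for $z_2(L)$ is a square. By (\ref{bessel}) with
$\alpha=3$, we get $z_2(L)\leq(C2^{-3L})^2$, and so $p(2)\geq6$.

{\em Step 4: Strict inequality at $1/2$.} Take $k=1$ in the definition of
$\bP_L$. Then $\bP_L$ is the law of the tree when the pair $(\T,V)$ is
conditioned on $\cE_{0,L}$. Let $N_L$ be the number of trees grafted at a
point $t\in[1,4^L[$ whose height exceeds $t$. Under $\bP$, $N_L$ is Poisson
with mean $2L\log4$.

Under the conditioned law, the calculation leading to (\ref{nine}) shows that
$(B_t)_{1\leq t\leq4^L}$ has the law of $R$ weighted by a constant multiple of
$(U_0U_L)^{-4}$. Given $B$, the trees grafted on $[1,4^L[$ form a Poisson
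measure with intensity $4\,q_T(B_t)\,dt\,\bn(dT)$. Thus $N_L$ is conditionally
Poisson with mean
$$2\log4\int_0^L\psi(2^{-s}B_{4^s})\,ds,\qquad\hbox{where }
\psi(y)=\bn(q_T(y)\mid H>1)<1.$$
The normalized weights are uniformly integrable. By the ergodic theorem,
$N_L/(2L\log4)$ therefore converges to $E[\psi(U_0)]<1$ in
$\bP_L$-probability.

It follows that there are events $G_L$ with $\bP(G_L)\to0$ and
$\bP_L(G_L^c)\to0$. By the Cauchy-Schwarz inequality,
$$\frac{z_{1/2}(L)}{z_1(L)^{1/2}}=\bE\Big[\Big(\frac{d\bP_L}{d\bP}\Big)^{1/2}\Big]
\leq\bP(G_L)^{1/2}+\bP_L(G_L^c)^{1/2}\longrightarrow0.$$
By (\ref{uptoconst}), the left-hand side is at least $c\,2^{-(p(1/2)-2)L}$.
Hence $p(1/2)>2$. \cq

\proofof{Theorem \ref{exponent}}
The property to be proved is invariant under dilations of the tree. By
(\ref{bismut}) and scaling, it is enough to prove it for $T=\T[0,1]$. By
monotonicity we may take $\ep=2^{-L}$. The Harris inequality gives
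$$q_T(2^{-L})\geq P\big(V\geq-2^{-L}\hbox{ on }\T[0,4^{-L}]\big)\,Z_{-L,0}.$$
The law of the first factor does not depend on $L$, and its logarithm is
integrable, by the argument of Lemma \ref{ui}. So this factor is a.s.\
$2^{-o(L)}$. We bound $Z_{-L,0}$ from below by (\ref{super}), with blocks of a
fixed length $L_0$. The strong law of large numbers yields
$$\limsup_{L\to\infty}-\frac1L\log_2q_T(2^{-L})\leq\frac{\bE[X_{L_0}]}{L_0}
\qquad\hbox{a.s.},$$
and the right-hand side tends to $\theta$ as $L_0\to\infty$.

In the other direction,
$$q_T(2^{-L})\leq E[\varphi(1+2^LV_{4^{-L}})]\,\rho_{-L,0}\leq C\rho_{-L,0}.$$
Hence $\bE[q_T(2^{-L})^k]\leq C_k2^{-p(k)L}$. By the Markov inequality and the
Borel-Cantelli lemma, the corresponding $\liminf$ is a.s.\ at least $p(k)/k$.
We conclude by letting $k\downarrow0$. \cq

\proofof{Theorem \ref{dimension}}
By scaling we may argue under $\bn$. The minimizer is unique by Proposition
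2.5 of \cite{LW}, and it is not the root. Fix $\eta\in\,]0,1[$ and an integer
$l$ with $4^l\leq\eta$. Let $r=4^{-L}$, with $L$ large. Consider all subtrees
$T^j$ with height at least $r$ above the levels $h\in r\Z\cap[\eta,1/\eta]$.
Let $D_j$ be the set of points of $T^j$ within distance $3r$ from its root
$b_j$. We first prove that, for $0<k\leq2$,
\begin{equation}\label{Lk}
\bn\Big(\sum_j\mu_T(D_j)^k\Big)\leq C\,r^{p(k)/2-2}.
\end{equation}

Set $M_j=V_{b_j}-\min_{D_j}V$. If $a_*\in D_j$, then $M_j+V-V_{b_j}\geq0$ on
$T\setminus T^j$. Under $P$, the variable $M_j$ is independent of the
increments of $V$ on $T\setminus T^j$. The law of $\T[0,h]$ is invariant under
reversal of its spine, so in (\ref{spinal}) we may view $b_j$ as the origin of
the spine. With this identification,
$$\mu_T(D_j)\leq C\big(1+E[(M_j/\sqrt r)^m]\big)\,\rho_{-L,l}.$$
The first factor depends only on $T^j$. By scaling, the $\bn$-integral of its
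$k$-th power over $\{H\geq r\}$ is $C/r$. The constant is finite because Lemma
\ref{chaining} gives $\bn(1-q_{T^{\leq3}}(x))\leq Cx^{-2}e^{-cx}$. The second
factor has $k$-th moment at most $Cr^{p(k)/2}$. There are at most $1/(\eta r)$
levels, so (\ref{Lk}) follows from (\ref{spinal}).

Let $a\in T$ with $2\eta\leq|a|\leq1/\eta$. Let $D(a)$ be the set $D_j$
associated with the subtree that contains $a$ above level
$r(\lfloor|a|/r\rfloor-1)$. Then
\begin{equation}\label{balls}
B(a,r)\subset D(a)\subset B(a,6r).
\end{equation}
Let $\gamma>0$ and $s\in\,]0,1[$. Restricting to these points $a$, we have
\begin{align*}
\mu_T\{a:\mu_T(D(a))>r^{\delta-\gamma}\}
&\leq r^{-s(\delta-\gamma)}\sum_j\mu_T(D_j)^{1+s},\\
\mu_T\{a:\mu_T(D(a))<r^{\delta+\gamma}\}
&\leq r^{s(\delta+\gamma)}\sum_j\mu_T(D_j)^{1-s}.
\end{align*}
Now $p(1\pm s)/2-2=\pm s\delta+o(s)$. For $s$ small, (\ref{Lk}) shows that both
right-hand sides have $\bn$-integral at most $Cr^{s\gamma/2}$. This is
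summable in $L$. The Borel-Cantelli lemma and (\ref{balls}) give the first
assertion.

The set of points where $\mu_T$ has local dimension $\delta$ has Hausdorff
dimension at most $\delta<2$. It has zero mass, because the mass measure is a
multiple of the Hausdorff measure with gauge $r^2\log\log(1/r)$ \cite{DL2}.
The measure $\mu_T$ does not depend on the choice of the root, and the CRT is
invariant under uniform re-rooting \cite[Theorem 2.3]{LW}. So the root of the
CRT is a.s.\ outside this set. The root $a_*$ of the conditioned Brownian tree
is a.s.\ inside it, and the two laws are singular. \cq

\section{Conditioning on a fixed tree}

The results of this section rest on one observation. Raising the starting
point raises the conditioned labels, but by no more than the same amount.

\proofof{Theorem \ref{vervaat}}
(i) The measure $Q^T_x$ is well defined for $x>0$, since a centered Gaussian
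measure on $C(T,\R)$ charges every ball centered at $0$. Let $F\subset T$ be a
finite set which contains the root and is stable under taking most recent
common ancestors. We view $F$ as a finite tree, and first condition the labels
to be nonnegative on $F$ only.

For $u\in F$, let $g_u(z)$ be the probability that $u$ and its descendants in
$F$ have nonnegative labels, given that $u$ has label $z$. The function $g_u$
is log-concave by Pr\'ekopa's theorem \cite{Pr}. The conditioned labels form a
Markov chain indexed by $F$. If the parent of $u$ is at distance $t$ and has
label $y$, the label of $u$ has a density proportional to
$$\exp(-(z-y)^2/2t)\,g_u(z).$$
This family has a likelihood ratio which is increasing in $y$. The increment
$w=z-y$ has a density proportional to $\exp(-w^2/2t)\,g_u(y+w)$. By
log-concavity, the latter family has a likelihood ratio which is decreasing in
$y$. Hence every quantile of the label of $u$ is a nondecreasing and
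$1$-Lipschitz function of $y$. Using the same uniform variable at each vertex,
we couple the chains started at $x$ and $x'$ so that they differ by at most
$|x-x'|$ on $F$.

Extend this coupling to $C(T,\R)$ by using the conditional laws given the
labels on $F$, and let $F$ increase to a dense set. The two marginals converge
in total variation to $Q_x^T$ and $Q_{x'}^T$. Any subsequential limit of the
couplings has the required property, for $x,x'>0$. In particular $(Q^T_x)$ is
Cauchy for the Prokhorov distance as $x\downarrow0$. Another passage to the
limit gives the coupling when $x'=0$.

(ii) Fix a realization $T$ of the CRT, and a finite set $F\subset T$ such that
all components of $T\setminus F$ have diameter at most $\eta$. We have
$a_*\notin F$ a.s., since Brownian motion immediately goes below its starting
point. If $O$ is a component, then $T$ is the union of $\overline O$ and of
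subtrees $T_b$ rooted at the finitely many points $b\in\partial O$.

Condition on $\{a_*\in O\}$ and on the increments of $V$ on $\overline O$,
which then determine $a_*$. The restrictions of $W=V-V_{a_*}$ to the trees
$T_b$ become independent, with laws $Q^{T_b}_{W_b}$. Let $x>0$, and let $W'$
have conditional law $Q^{T'}_x$ given $a_*$, independently of the rest. Given
$a_*$ and the values of $W'$ on $\overline O$, the restrictions of $W'$ to the
trees $T_b$ are also independent, with laws $Q^{T_b}_{W'_b}$.

Let $\Phi:C(T,\R)\to[0,1]$ be $1$-Lipschitz and let $f:T\to[0,1]$ be
measurable. We apply (i) on each $T_b$, conditionally on the values of $W$ and
$W'$ on $\overline O$. Since $W_{a_*}=0$ and $W'_{a_*}=x$, we get
$$\big|E[f(a_*)\Phi(W)]-E[f(a_*)\Phi(W')]\big|
\leq x+E\big[1\wedge(\omega_W(\eta)+\omega_{W'}(\eta))\big],$$
where $\omega$ denotes the modulus of continuity. We let $\eta\to0$ and then
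$x\to0$, and the result follows from (i). \cq

\section{Discrete trees}

In this section, $Z_{a,b}$ refers to the discrete setting, and $Z^\infty_{0,L}$
denotes the continuous variable of Section 3.

\begin{lemma}\label{blocks}
For every $L\geq1$, $Z_{a,a+L}$ converges in law to $Z^\infty_{0,L}$ as
$a\to\infty$.
\end{lemma}

\proof Let $N=4^a$. We divide distances by $N$ and labels by
$\varsigma\sqrt N$. Call a grafted tree large if it has at least $\ep N^2$
vertices. By (\ref{gw}), the rescaled positions and sizes $(t,s)$ of the large
trees converge to a Poisson measure with intensity
$\Sigma(2\pi)^{-1/2}s^{-3/2}\,dt\,ds$ on $\{s\geq\ep\}$. A tree with $sN^2$
vertices converges to the tree coded by a Brownian excursion of duration
$\sigma=4s/\Sigma^2$. In the variable $\sigma$, the intensity becomes
$4\,dt\,d\sigma/(2\sqrt{2\pi\sigma^3})$, which is that of the continuous
setting. We now use Section 2.2 for the large trees and Donsker's theorem for
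the spine. If we keep only the large trees, the conditional law of the minimal
label on $\T[N,4^LN]$ converges in distribution to its continuous counterpart.

Let $\gamma,\eta>0$. Consider the trees grafted on this part of the spine
which are not large, and on which $V$ drops by more than $\gamma\sqrt N$ below
the label of their root. By (\ref{gw}) and Lemma \ref{chaining}, their
expected number is at most
$$CN\Big(\bn(|T|<\ep N^2,H\geq\eta N)
+\bn\big(1-q_{T^{\leq\eta N}}(\gamma\sqrt N)\big)\Big)
\leq C\big(\ep\eta^{-3}+\gamma^{-2}e^{-c\gamma/\sqrt\eta}\big)$$
for $N$ large. This tends to $0$ when $\ep\to0$ and then $\eta\to0$. The
analogous number in the continuous setting tends to $0$ by (\ref{hit}) and
dominated convergence. Hence the conditional law of the minimal label on the
whole of $\T[N,4^LN]$ converges in distribution. The limit has no atom,
because the label of the point $1$ of the spine has a density and is
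independent of the later increments. The lemma follows. \cq

\begin{proposition}\label{discreteZ}
Fix $a\geq a_0$. As $b\to\infty$, we have $\bE[Z_{a,b}^k]\leq2^{-p(k)b+o(b)}$
for every $k>0$, and $-b^{-1}\log_2Z_{a,b}\to\theta$ in probability.
\end{proposition}

\proof Cut $[a,b]$ into blocks of length $L$. By (\ref{sub}) and Lemma
\ref{comparison}(ii),
$$\bE[Z_{a,b}^k]\leq C\prod_{0\leq i<\lfloor(b-a)/L\rfloor}
C_k\,\bE[Z^k_{a+iL,a+(i+1)L}].$$
By Lemma \ref{blocks}, the expectations on the right converge to
$z_k(L)\leq2^{-p(k)L}$ as $i\to\infty$. Letting $b\to\infty$ and then
$L\to\infty$ gives the first assertion. With $k$ small, the Markov inequality
gives the lower bound on $-b^{-1}\log_2Z_{a,b}$.

For the upper bound we use (\ref{super}) with the same blocks, the last one
being completed. The variables $-\log_2Z_{a+iL,a+(i+1)L}$ are independent.
They are uniformly integrable by Lemma \ref{ui} and (\ref{super}), so their
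means converge to $\bE[X_L]$ by Lemma \ref{blocks}. We apply the weak law of
large numbers and let $L\to\infty$. \cq

\proofof{Theorem \ref{discrete}}
Fix $a\geq a_0$ and $\ep>0$. Let $h=4^b$ be the power of $4$ in
$]\ep\sqrt n/4,\ep\sqrt n]$, so that $b=\frac14\log_2n+O(1)$. An event will be
called {\em likely} if the $\liminf$ of its probability as $n\to\infty$ tends
to $1$ when $\ep\to0$.

{\em Step 1: The probability of staying nonnegative.} By the convergence of
contour functions, it is likely that some vertex $v$ at height $h$ carries a
subtree $T^v$ with more than $n/2$ vertices. We argue on this event. By
(\ref{spinal}) and (\ref{gw}), the law of $T_n\setminus T^v$ is bounded above
by $C$ times the law of $\T[0,h]$. Given $T_n\setminus T^v$, the tree $T^v$ is
a Galton-Watson tree conditioned on its size, which lies between $n/2$ and
$n$. Identifying $T_n\setminus T^v$ with $\T[0,h]$, the Harris inequality
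gives
$$Z_{a,b}\geq q_{T_n}(0)\geq
P(V\geq0\hbox{ on }\T[0,4^a])\;P(V_v\geq\sqrt h)\;q_{T^v}(\sqrt h)\;Z_{a,b}.$$
The first three factors on the right are bounded away from $0$ in probability.
For the first one, each increment is nonnegative with probability at least
$1/2$. For the second one we use the central limit theorem. For the third one
we use Section 2.2 and the positivity of $q_{T_e}$. The bounds on $q_{T_n}(0)$
now follow from Proposition \ref{discreteZ}.

{\em Step 2: A moment bound.} We prove that, for every $k>0$,
\begin{equation}\label{discreteLk}
\bE\Big[\sum_{|v|\geq2h}\pi_n(v)^k\Big]\leq n^{1-p(k)/4+o(1)}.
\end{equation}
We apply (\ref{spinal}) at each height $t\geq2h$, and number the spine from
$v$ towards the root. By the symmetry of the increments,
$\pi_n(v)\leq Z_{a,b}$, where $Z_{a,b}$ is computed along this reversed spine.
It depends only on the trees grafted at distance less than $h$ from $v$.

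Condition on these trees and on the descendants of $v$. The rest of the tree
is an independent copy of $\T[0,t-h+1]$, and the constraint $|T|=n$ prescribes
its size $j$. Applying (\ref{spinal}) to leaves, and then (\ref{gw}), we get
$$\sum_{t'\geq h}\bP(|\T[0,t']|=j)
\leq\frac{j}{\nu(0)}\,\bn(|T|=j,\ H\geq h)
\leq Cj^{-1/2}e^{-ch^2/j}\leq\frac Ch,$$
uniformly in $j$. After division by $\bn(|T|=n)$, the left-hand side of
(\ref{discreteLk}) is thus at most $Cn^{3/2}h^{-1}\bE[Z_{a,b}^k]$. Proposition
\ref{discreteZ} gives (\ref{discreteLk}).

{\em Step 3: The minimizers.} By Section 2.2, and because $a_*$ is not the
root, it is likely that all minimizers have height at least $2h$. The
probability that some minimizer $v$ with $|v|\geq2h$ has
$\pi_n(v)>n^{-\delta/2+\gamma}$ is at most
$$n^{s(\delta/2-\gamma)}\,\bE\Big[\sum_{|v|\geq2h}\pi_n(v)^{1+s}\Big],$$
for any $s\in\,]0,1[$. Since $p(1+s)/4=1+s\delta/2+o(s)$, this tends to $0$ by
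(\ref{discreteLk}) if $s$ is small. The event
$\pi_n(v)<n^{-\delta/2-\gamma}$ is treated in the same way, with the exponent
$1-s$. This proves the bounds on $\pi_n(v)$.

Let $S_n$ be the set of vertices with $|v|\geq2h$ and
$\pi_n(v)\geq n^{-\delta/2-\gamma/2}$. It is likely that $S_n$ contains all
minimizers. By (\ref{discreteLk}) with $k=1$, we have
$\#S_n\leq n^{\delta/2+\gamma}$ with probability tending to $1$. Letting $\ep$
tend to $0$ slowly with $n$, and replacing $S_n$ by the empty set when it is
too large, we get the required set.

Finally, let $S$ depend only on $T_n$ and have at most $n^{\delta/2-\gamma}$
vertices. The probability that $S$ contains a minimizer $v$ with
$\pi_n(v)\leq n^{-\delta/2+\gamma/2}$ is at most $n^{-\gamma/2}$. With
probability tending to $1$ there are no other minimizers, and the proof is
complete. \cq

\end{document}
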